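# A short proof of Hölder regularity for ultraparabolic equations with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of L. Zhang's theorem that weak solutions of Kolmogorov-type equations of arbitrary step, with bounded measurable coefficients, are Hölder continuous. One linear ODE yields an $L^2$ mean value inequality for subsolutions. Together with the energy estimate, this inequality gives both local boundedness and decay of oscillation, each in a few lines. The proof uses no fundamental solution, no Sobolev inequality or other gain of integrability, no superlinear iteration, and no estimate on the measure of level sets.

## 1. Introduction

### The theorem

Write $x=(x^{(0)},\dots,x^{(d)})\in\mathbb R^N$ with $x^{(k)}\in\mathbb R^{m_k}$ and $m_0\ge\dots\ge m_d\ge 1$. Put $v=x^{(0)}$. In an open set $\Omega\subset\mathbb R^{1+N}$, consider

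$$
\operatorname{div}_v\big(A(t,x)\nabla_v u\big)+\sum_{i,j=1}^N b_{ij}x_i\,\partial_{x_j}u-\partial_tu=0 \tag{1}
$$

under the following assumptions.

**(H1)** $A$ is a measurable $m_0\times m_0$ matrix with $A\xi\cdot\xi\ge\lambda^{-1}|\xi|^2$ and $|A\xi|\le\lambda|\xi|$ for all $\xi$.

**(H2)** $B=(b_{ij})$ is constant. For $1\le k\le d$, its block in position $(k-1,k)$ is an $m_{k-1}\times m_k$ matrix $B_k$ of rank $m_k$. All its other blocks vanish.

**Theorem.** *Assume (H1) and (H2). Let $u,\nabla_vu\in L^2_{\rm loc}(\Omega)$, and let (1) hold in the sense of distributions. Then $u$ agrees almost everywhere with a locally Hölder continuous function.*

This contains Theorem 1.1 of Zhang [Z], which also assumes that $A$ is symmetric and that the first-order part of (1) lies in $L^2_{\rm loc}$. We also obtain the scale-invariant estimate (10) below. The exponent can be taken to depend only on $N$ and $\lambda$ (Remark 1).

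### Earlier proofs

Pascucci and Polidoro [PP] proved local boundedness by Moser iteration, using potential estimates for the fundamental solution. Zhang [Z] and Wang–Zhang [WZ] combined this bound with Kruzhkov's logarithmic method [K] and a Poincaré-type inequality, again derived from the fundamental solution.

In the kinetic case ($d=1$, $m_0=m_1$), Golse, Imbert, Mouhot and Vasseur [GIMV] gave a proof by velocity averaging and compactness. Guerand and Imbert [GI] simplified the logarithmic method in that case, and Anceschi and Rebucci [AR] extended their argument to general $d$.

The simplest proofs I know for general $d$ follow one of two routes.

* **Comparison with a smooth operator.** Dietert and Hirsch [DH] start from an integrability estimate for the smooth operator and a positivity estimate for a dual problem. For (1), these can be read off from the fundamental solution. They then apply De Giorgi's iteration and a logarithmic transform.

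* **Trajectories.** This method was introduced by Guerand and Mouhot [GM] and improved by Niebel and Zacher [NZ]. Anceschi, Dietert, Guerand, Loher, Mouhot and Rebucci [A+] obtained from it a Poincaré inequality without error terms for every $d$, to be used in De Giorgi's scheme. They note that it also yields a gain of integrability. Dietert, Mouhot, Niebel and Zacher [DMNZ] constructed critical trajectories and introduced mollification along them. They deduced a sharp Sobolev inequality, and then the Harnack inequality by Moser iteration and the Bombieri–Giusti lemma. See [BM] for an exposition and [AGI] for recent developments.

All these proofs establish a gain of integrability and then run a De Giorgi or Moser iteration.

### What is new

The contribution of this paper is the proof. It belongs to the trajectory family, and it replaces each of the three main components by something shorter.

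| Step | Earlier trajectory proofs | This paper |
|---|---|---|
| Curves | Ansatz with power or log-oscillating controls, then inversion of the end-point matrix | The linear ODE (5), for all $d$ at once |
| Local boundedness | Gain of integrability, then De Giorgi or Moser iteration on nested cylinders | One $L^2$ estimate between two fixed balls, then a geometric series |
| Decay of oscillation | Poincaré inequality and intermediate value lemma, or logarithmic estimate and Bombieri–Giusti lemma | The same $L^2$ estimate, and the inequality $u^\varepsilon\ge u$ on $[0,1]$ |

Sections 2–6 contain the whole proof, including local boundedness and the justification of the computations for weak solutions. No result from the papers above is used. Several of those papers also prove Harnack inequalities, which are not addressed here.

The following ideas are borrowed.

* The group, the dilations and the Gramian are classical [LP].
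* Averaging over curves and integrating by parts in their parameter comes from [GM, NZ, A+]. Lemma 1 is a one-sided $L^2$ estimate for a mollification of the kind introduced in [DMNZ].
* The ODE (5) is the "probability flow" of the constant-coefficient diffusion, in the terminology of [S+].
* Raising the truncation level along balls that shrink to a point is in the spirit of Kilpeläinen and Malý [KM]. For elliptic equations, Tilli [T] gave another way around the classical iteration.
* The small power $u^\varepsilon$ plays the role of the logarithm in Moser [M] and Kruzhkov [K].

## 2. Notation

We reverse time and put $J=B^T$. Then (1) becomes $Lu=0$, where

$$
L=Y+\operatorname{div}_v(A\nabla_v\,\cdot\,),\qquad Y=\partial_t+Jx\cdot\nabla_x .
$$

Since $\operatorname{tr}J=0$, the formal adjoint of $Y$ is $-Y$. We identify $\mathbb R^{m_0}$ with the first block of $\mathbb R^N$, and write $P$ for the orthogonal projection onto it.

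A *subsolution* is a function $w$ with $w,\nabla_vw\in L^2_{\rm loc}$ and $Lw\ge0$ in distributions, for some $A$ satisfying (H1). A constant is *universal* if it depends only on $\lambda$ and on $B$ with its block structure. The letter $C$ denotes universal constants. We write $\|f\|_E$ for the $L^2(E)$ norm. Suprema, infima and oscillations are essential ones.

**Symmetries.** Let $D_r=\operatorname{diag}(rI_{m_0},r^3I_{m_1},\dots,r^{2d+1}I_{m_d})$. By (H2), $D_rJ=r^2JD_r$. Define a group law and dilations on $\mathbb R^{1+N}$ by

$$
(t,x)(s,y)=(t+s,\ e^{sJ}x+y),\qquad \delta_r(t,x)=(r^2t,\ D_rx).
$$

Left and right translations preserve Lebesgue measure. Define $q$ by $\det\delta_r=r^q$. For $f_{z,r}(\zeta)=f(z\,\delta_r\zeta)$, direct differentiation gives

$$
Y(f_{z,r})=r^2(Yf)_{z,r},\qquad \nabla_v(f_{z,r})=r(\nabla_vf)_{z,r}. \tag{2}
$$

Hence $w\mapsto w_{z,r}$ preserves solutions and subsolutions, with $A$ replaced by $A_{z,r}$ and the same $\lambda$.

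Let $Q_1$ be the open Euclidean unit ball of $\mathbb R^{1+N}$, and let $Q_r=\delta_rQ_1$. Then

$$
\|f_{z,r}\|_{Q_1}=r^{-q/2}\|f\|_{zQ_r}.
$$

By continuity of the product, we can fix a universal $\theta\in(0,\frac12)$ such that $Q_\theta Q_\theta\subset Q_{1/2}$.

**Smoothing.** Let $\omega_n\geq 0$ be standard mollifiers on $\mathbb R^{1+N}$, and put

$$
f_n(z)=\int f(\zeta z)\,\omega_n(\zeta)\,d\zeta=\int f(\zeta)\,\omega_n(\zeta z^{-1})\,d\zeta .
$$

If $f\in L^2_{\rm loc}$, then $f_n$ is smooth and $f_n\to f$ in $L^2_{\rm loc}$. As an average of left translations, this operation commutes with $Y$ and $\nabla_v$, by (2). So if $w$ is a subsolution and $F_n=(A\nabla_vw)_n$, then on each compact subset of the domain, for large $n$,

$$
Yw_n+\operatorname{div}_vF_n\ge0,\qquad\text{and}\qquad (w_n,\nabla_vw_n,F_n)\to(w,\nabla_vw,A\nabla_vw)\ \text{ in }L^2 . \tag{3}
$$

## 3. The mean value inequality

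**Lemma 1.** *There is a probability density $\psi\in C_c^\infty(Q_1)$, depending only on $B$, with the following property. Set*

$$
M_rw(z)=\int w(z\,\delta_r\zeta)\,\psi(\zeta)\,d\zeta .
$$

*Then every subsolution $w$ in $Q_1$ satisfies*

$$
\|(w-M_rw)_+\|_{Q_\theta}\le Cr\,\|\nabla_vw\|_{Q_{1/2}}\qquad\text{for }0<r\le\theta .
$$

**Proof.** *Step 1: the curves.* For $s>0$, consider the Gramian

$$
G(s)=\int_0^se^{\tau J}Pe^{\tau J^T}d\tau .
$$

Each $B_k$ is injective. Hence, for $\xi\ne0$, the polynomial

$$
Pe^{\tau J^T}\xi=\sum_{k=0}^d\frac{\tau^k}{k!}B_1\cdots B_k\,\xi^{(k)}
$$

is not identically zero, and so $G(s)$ is positive definite. This is the only use of the rank condition. Moreover,

$$
G'=P+JG+GJ^T,\qquad G(r^2)=D_rG(1)D_r . \tag{4}
$$

The first identity follows by integrating $\frac{d}{d\tau}(e^{\tau J}Pe^{\tau J^T})$ over $(0,s)$. The second follows from $e^{r^2\tau J}P=r^{-1}D_re^{\tau J}P$.

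Let $\Gamma(s)$, $s>0$, be the solution of the linear matrix ODE

$$
\Gamma'=\big(J+\tfrac12PG^{-1}\big)\Gamma,\qquad \Gamma(1)=G(1)^{1/2}. \tag{5}
$$

Write $H=J+\frac12PG^{-1}$. By (5) and (4), both $\Gamma\Gamma^T$ and $G$ solve the linear equation $S'=HS+SH^T$. They agree at $s=1$, so $\Gamma\Gamma^T=G$. In particular, $\Gamma(s)$ is invertible and tends to $0$ as $s\to0$.

Put $W=PG^{-1}\Gamma=P\Gamma^{-T}$. By (4), $WW^T=PG(s)^{-1}P=s^{-1}PG(1)^{-1}P$. Thus

$$
\Gamma'=J\Gamma+\tfrac12W,\qquad |W(s)|\le Cs^{-1/2}. \tag{6}
$$

Our curves are $\gamma(s,\xi)=(s,\Gamma(s)\xi)$ with $|\xi|\le1$. Fix $s_0>0$ such that they lie in $Q_1$ for $0<s\le s_0$.

*Step 2: a pointwise inequality.* Let $f:Q_1\to\mathbb R$ and $F:Q_1\to\mathbb R^{m_0}$ be smooth, with $Yf+\operatorname{div}_vF\ge0$. Put $g=|F|+|\nabla_vf|$. The chain rule, (6) and the identity $W^TF=\Gamma^{-1}F$ give

$$
\partial_s\big[f(\gamma)\big]=(Yf)(\gamma)+\tfrac12W\xi\cdot(\nabla_vf)(\gamma),
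\qquad
(\operatorname{div}_vF)(\gamma)=\operatorname{div}_\xi\big[W^TF(\gamma)\big].
$$

Fix a probability density $\phi\in C_c^\infty(\{|\xi|<1\})$ and set $I(s)=\int f(\gamma(s,\xi))\,\phi(\xi)\,d\xi$. Using $Yf\ge-\operatorname{div}_vF$ and integrating by parts in $\xi$, we get

$$
I'(s)\ge\int\Big[F(\gamma)\cdot W\nabla\phi+\tfrac12\phi\,W\xi\cdot(\nabla_vf)(\gamma)\Big]d\xi
\ge-Cs^{-1/2}\int_{|\xi|<1}g(\gamma)\,d\xi .
$$

Integrate over $(0,\tau)$, noting that $I(0+)=f(0)$. Then average in $\tau$ against a fixed probability density $\chi\in C_c^\infty((0,s_0))$. The result is

$$
f(0)\le\int f\psi+\int g\,d\mu,
\qquad\text{where}\quad
\psi(s,x)=\frac{\chi(s)\,\phi(\Gamma(s)^{-1}x)}{|\det\Gamma(s)|}, \tag{7}
$$

and $\mu$ is the image under $\gamma$ of the measure $Cs^{-1/2}\,ds\,d\xi$ on $(0,s_0)\times\{|\xi|<1\}$. Here $\psi\in C_c^\infty(Q_1)$ is a probability density, and $\mu$ is a finite measure on $Q_1$.

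*Step 3: translation and scaling.* Take $w_n,F_n$ from (3), and put $g_n=|F_n|+|\nabla_vw_n|$. For $z\in Q_\theta$, (2) allows us to apply (7) to $f=(w_n)_{z,r}$ and $F=r(F_n)_{z,r}$. This gives

$$
w_n(z)-M_rw_n(z)\le r\int g_n(z\,\delta_r\zeta)\,d\mu(\zeta).
$$

For each $\zeta\in Q_1$, the map $z\mapsto z\,\delta_r\zeta$ preserves measure and sends $Q_\theta$ into $Q_{1/2}$. By Minkowski's inequality,

$$
\|(w_n-M_rw_n)_+\|_{Q_\theta}\le r\,\mu(Q_1)\,\|g_n\|_{Q_{1/2}} .
$$

Let $n\to\infty$ and use $|A\nabla_vw|\le\lambda|\nabla_vw|$. ∎

## 4. The energy estimate

The next lemma is standard. We include its proof for completeness.

**Lemma 2.**

*(a) If $w$ is a subsolution in $Q_1$, then so is $w_+$, and $\|\nabla_vw_+\|_{Q_{1/2}}\le C\|w_+\|_{Q_1}$.*

*(b) Let $u$ be a solution in $Q_1$ with $0<\inf u\le\sup u\le2$, and let $0<\varepsilon\le\frac14$. Then $-u^\varepsilon$ is a subsolution, and $\|\nabla_v(u^\varepsilon)\|_{Q_{1/2}}\le C\sqrt\varepsilon$.*

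**Proof.** Let $w$ be a subsolution. Let $\Phi$ be $C^2$ on a closed interval containing the values of $w$, with $\Phi'\ge0$ and with $\Phi''$ nonnegative and bounded. The $w_n$ take values in the same interval. Multiplying the inequality in (3) by $\Phi'(w_n)$ gives

$$
Y\Phi(w_n)+\operatorname{div}_v\big(\Phi'(w_n)F_n\big)\ge\Phi''(w_n)\,F_n\cdot\nabla_vw_n .
$$

Along a subsequence, $\Phi(w_n)$ converges in $L^1_{\rm loc}$, $\Phi'(w_n)$ converges in $L^2_{\rm loc}$, and $\Phi''(w_n)$ converges boundedly almost everywhere. Hence $\nabla_v\Phi(w)=\Phi'(w)\nabla_vw$, and in distributions

$$
L\Phi(w)\ge\lambda^{-1}\Phi''(w)|\nabla_vw|^2\ge 0. \tag{8}
$$

For (a), apply (8) to smooth convex functions $\Phi_k$ with $\Phi_k=0$ on $(-\infty,0]$ and $\Phi_k'=1$ on $[1/k,\infty)$. Letting $k\to\infty$ shows that $h=w_+$ is a subsolution. Applying (8) to $h$, with $\Phi(s)=s^2$ on $[0,\infty)$, gives

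$$
|\nabla_vh|^2\le\tfrac12\lambda\,L(h^2).
$$

For (b), put $h=u^\varepsilon$ and apply (8) to $w=-u$ with $\Phi(s)=-(-s)^p$. The choice $p=\varepsilon$ shows that $-h$ is a subsolution. The choice $p=2\varepsilon$ gives

$$
-L(h^2)\ge\frac{2(1-2\varepsilon)}{\lambda\varepsilon}|\nabla_vh|^2\ge\frac1{\lambda\varepsilon}|\nabla_vh|^2 .
$$

So in both cases $|\nabla_vh|^2\le\pm\lambda\varepsilon\,L(h^2)$ for one choice of sign, where $\varepsilon=\frac12$ in case (a). Test this with $\eta^2$, where $\eta\in C_c^\infty(Q_1)$ is fixed and equals $1$ on $Q_{1/2}$:

$$
\int\eta^2|\nabla_vh|^2
\le\lambda\varepsilon\left|\int h^2\,Y(\eta^2)+4\int h\eta\,A\nabla_vh\cdot\nabla_v\eta\right|
\le C\varepsilon\|h\|_{Q_1}^2+\frac12\int\eta^2|\nabla_vh|^2 .
$$

Absorbing the last term proves both estimates. ∎

## 5. Local boundedness

**Lemma 3.** *Every subsolution $w$ in $Q_1$ satisfies $\sup_{Q_\theta}w\le C\|w_+\|_{Q_1}$.*

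**Proof.** Let $\mathcal S$ be the set of all subsolutions $w$ in $Q_1$ with $\|w_+\|_{Q_1}\le1$, where $A$ ranges over all coefficients satisfying (H1).

Let $w\in\mathcal S$ and $0<r\le\theta$. By Cauchy–Schwarz, $M_r(w_+)\le K:=r^{-q/2}\|\psi\|_{Q_1}$ on $Q_\theta$. Lemmas 1 and 2(a) therefore give

$$
\|(w-K)_+\|_{Q_\theta}\le\big\|\big(w_+-M_r(w_+)\big)_+\big\|_{Q_\theta}\le Cr .
$$

Fix a universal $r$ so small that $Cr\le\frac12\theta^{q/2}$. Then $K$ is universal, and after rescaling the last inequality says that

$$
w\in\mathcal S\quad\Longrightarrow\quad 2\,(w_{0,\theta}-K)\in\mathcal S. \tag{9}
$$

By induction, $2K+2^j(w_{0,\theta^j}-2K)\in\mathcal S$ for all $j\ge0$. Every $f\in\mathcal S$ satisfies $\int f\psi\le\|\psi\|_{Q_1}$. Hence

$$
M_{\theta^j}w(0)\le2K+2^{-j}\|\psi\|_{Q_1}\le C\qquad\text{for all }w\in\mathcal S,\ j\ge0 .
$$

Now let $w$ be any subsolution in $Q_1$. We may assume $0<\|w_+\|_{Q_1}<\infty$. For $z\in Q_\theta$, the function $\theta^{q/2}w_{z,\theta}/\|w_+\|_{Q_1}$ belongs to $\mathcal S$. Therefore

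$$
M_{\theta^{j+1}}w(z)\le k:=C\|w_+\|_{Q_1}\qquad\text{for all }z\in Q_\theta,\ j\ge0 .
$$

By Lemma 1, $\|(w-k)_+\|_{Q_\theta}\le C\theta^{j+1}\|\nabla_vw\|_{Q_{1/2}}$. Letting $j\to\infty$ gives $w\le k$ almost everywhere in $Q_\theta$. ∎

## 6. Decay of oscillation and proof of the theorem

**Lemma 4.** *There are universal $\rho,c\in(0,1)$ such that every bounded solution $u$ in $Q_1$ satisfies*

$$
\operatorname{osc}_{Q_\rho}u\le(1-c)\operatorname{osc}_{Q_1}u .
$$

**Proof.** We may assume that $\inf_{Q_1}u=0$ and $\sup_{Q_1}u=1$. Replacing $u$ by $1-u$ if necessary, we may also assume that $M_\theta u(0)\ge\frac12$. The formula

$$
M_\theta u(z)=\theta^{-q}\int_{Q_1}u(\zeta)\,\psi\big(\delta_{1/\theta}(z^{-1}\zeta)\big)\,d\zeta
$$

shows that $M_\theta u$ has a universal Lipschitz constant on $Q_\theta$. So $M_\theta u\ge\frac13$ on $Q_\sigma$ for a universal $\sigma\in(0,\theta]$.

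For $0<a\le1$ and $0<\varepsilon\le\frac14$, let

$$
w=\tfrac13-(u+a)^\varepsilon .
$$

This is a subsolution by Lemma 2(b). Since $0\le u\le 1$, we have $(u+a)^\varepsilon\ge u$, and hence $M_\theta w\le0$ on $Q_\sigma$. Apply in turn Lemma 3 (to $w_{0,\sigma}$), this sign condition, Lemma 1 and Lemma 2(b):

$$
\sup_{Q_{\sigma\theta}}w\le C\|w_+\|_{Q_\sigma}\le C\|(w-M_\theta w)_+\|_{Q_\theta}\le C\|\nabla_vw\|_{Q_{1/2}}\le C\sqrt\varepsilon .
$$

Fix a universal $\varepsilon$ for which the right side is at most $\frac1{12}$. Then $(u+a)^\varepsilon\ge\frac14$ on $Q_{\sigma\theta}$. Letting $a\to0$ gives $4^{-1/\varepsilon}\le u\le1$ there. Take $\rho=\sigma\theta$ and $c=4^{-1/\varepsilon}$. ∎

**Proof of the Theorem.** Let $zQ_R\Subset\Omega$. Lemma 3, applied to $\pm u_{z,R}$, gives

$$
\sup_{zQ_{\theta R}}|u|\le CR^{-q/2}\|u\|_{zQ_R}.
$$

Apply Lemma 4 to $u_{z,\rho^j\theta R}$ for $j=0,1,2,\dots$, and define $\alpha>0$ by $\rho^\alpha=1-c$. We obtain

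$$
\operatorname{osc}_{zQ_r}u\le C\Big(\frac rR\Big)^{\alpha}R^{-q/2}\|u\|_{zQ_R}\qquad\text{for }0<r\le\theta R. \tag{10}
$$

The open sets $zQ_r$ form a neighbourhood basis at $z$. So (10) shows that $u$ has an essential limit $\bar u(z)$ at every $z\in\Omega$. At Lebesgue points, $\bar u=u$.

Let $\ell(z,z')=\inf\{r:z'\in zQ_r\}$ be the intrinsic quasi-distance. If $z'\in zQ_r$, then $|\bar u(z')-\bar u(z)|\le\operatorname{osc}_{zQ_r}u$. Hence

$$
|\bar u(z')-\bar u(z)|\le C\Big(\frac{\ell(z,z')}R\Big)^{\alpha}R^{-q/2}\|u\|_{zQ_R}\qquad\text{for }z'\in zQ_{\theta R}.
$$

This is intrinsic Hölder continuity with exponent $\alpha$.

Finally, put $\kappa=\max(2,2d+1)$. For $r\le1$, the set $Q_r$ contains the Euclidean ball of radius $r^\kappa$. On compact sets, $|z^{-1}z'|$ is bounded by a multiple of $|z-z'|$. So $\bar u$ is also locally Hölder continuous in the Euclidean sense, with exponent $\alpha/\kappa$. ∎

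## 7. Two remarks

**Remark 1 (the exponent depends only on $N$ and $\lambda$).** Let $\Pi_0=I$ and $\Pi_k=B_k^T\cdots B_1^T$. These maps $\mathbb R^{m_0}\to\mathbb R^{m_k}$ are onto, and their kernels increase with $k$. Choose an orthonormal basis $(e_i)$ of $\mathbb R^{m_0}$ such that $\ker\Pi_k=\operatorname{span}\{e_i:i>m_k\}$ for every $k$. Use $(\Pi_ke_i)_{i\le m_k}$ as the basis of the $k$-th block.

In these coordinates every $B_k^T$ equals $(I\ \ 0)$. The change of variables preserves (H1). It commutes with $D_r$, so it changes $\ell$ only by a bounded factor. For each $N$ there are finitely many such normal forms, and we take the smallest of their exponents.

**Remark 2 (the curves in the model cases).** For $d=0$, equation (5) gives $\Gamma(s)=\sqrt s\,I$. For $Y=\partial_t+v\,\partial_y$, the curves solve

$$
y'=v,\qquad v'=\frac{2v}s-\frac{3y}{s^2}.
$$

So $y$ is a linear combination of $s^{3/2}\cos(\frac{\sqrt3}2\log s)$ and $s^{3/2}\sin(\frac{\sqrt3}2\log s)$. Thus (5) produces automatically the kind of logarithmic oscillation that enters [DMNZ] as an ansatz.
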